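\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Sharpest Local Turn of a Planar Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}\ We find the sharpest right-angle turn that a real polynomial of degree $n$ in two variables can make. Its size is $(4+O(1/n))e^{-\pi n/\sqrt2}$. In every degree the extremal polynomial is unique up to a positive factor, and it defines a rational curve with an equioscillation property. This settles Zhang's form of a question of Guth.

\section{Introduction}

In discussing the polynomial method for the Kakeya problem, Guth \cite{Guth} asked how sharply the zero set of a polynomial can turn. Zhang \cite{Zhang} studied the question in the following form. For which $\varepsilon\in(0,1)$ is there a real polynomial $f(x,y)$ of degree $n$ such that
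\begin{equation}\label{turn}
\begin{array}{ll}
f>0 & \text{on } P_\varepsilon=\{(x,y)\in[-1,1]^2:\max(x,y)\geq\varepsilon\},\\
f<0 & \text{on } N_\varepsilon=[-1,-\varepsilon]^2\,?
\end{array}
\end{equation}
He proved that $\varepsilon\gtrsim e^{-C_1n^2}$ is necessary and that $\varepsilon\lesssim e^{-C_2n}$ is possible, for absolute constants $C_1,C_2>0$.

The order of magnitude of the exponent can be read off from work in complexity theory. Sherstov \cite{Sherstov} showed that a polynomial whose sign represents the conjunction of two majority functions, each on $M$ bits, has degree $\gtrsim\log M$. This matches a construction of Beigel, Reingold and Spielman \cite{BRS} based on Newman's rational approximation \cite{Newman}. If (\ref{turn}) holds and $M\leq1/\varepsilon$ is odd, then $f(\frac1M\sum\xi_i,\frac1M\sum\eta_i)$, where $\xi_i,\eta_i=\pm1$, is such a polynomial. So the best $\varepsilon$ is $e^{-\Theta(n)}$. To my knowledge the constant in this exponent was not known. We determine both it and the constant in front, and we identify the extremal polynomial.

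For $0<k<1$, let $K(k)=\int_0^1((1-s^2)(1-k^2s^2))^{-1/2}ds$ and $K'(k)=K(\sqrt{1-k^2})$ be the complete elliptic integrals.

\begin{Thm}\label{mainthm}
For every $n\geq1$ there is a number $\varepsilon_n$ such that a polynomial of degree $n$ satisfying (\ref{turn}) exists if and only if $\varepsilon>\varepsilon_n$. We have
\begin{equation}\label{asymp}
\Big(4-\frac3n\Big)e^{-\pi n/\sqrt2}<\varepsilon_n<4e^{-\pi n/\sqrt2},
\end{equation}
and more precisely
\begin{equation}\label{elliptic}
2n^2<\Big(\frac{K'(\varepsilon_n)}{K(\varepsilon_n)}\Big)^2<2n^2+1.
\end{equation}
Up to a positive factor, exactly one nonzero polynomial of degree $\leq n$ is $\geq0$ on $P_{\varepsilon_n}$ and $\leq0$ on $N_{\varepsilon_n}$. It is the equation of the rational curve in Lemma \ref{curve}.
\end{Thm}

The constant $\pi/\sqrt2$ has a short explanation. Suppose (\ref{turn}) holds and $r,s\in[\varepsilon,1]$. The signs of $f$ at $(\pm r,\pm s)$ show that $f$ vanishes somewhere on the complex torus $|x|=r$, $|y|=s$. Otherwise the number of zeros of $f(\cdot,y)$ in $|x|<r$ would be constant on $|y|=s$, yet even for $y=s$ and odd for $y=-s$. Hence the amoeba $\{(\log|x|,\log|y|):f(x,y)=0\}$ contains a square of side $\log(1/\varepsilon)$. Passare and Rullg{\aa}rd \cite{PR} proved that the amoeba has area at most $\pi^2n^2/2$, so $\varepsilon\geq e^{-\pi n/\sqrt2}$.

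We will not use this argument, but it tells us where to look. By Mikhalkin and Rullg{\aa}rd \cite{MR}, the amoebas of maximal area are those of Harnack curves. Our extremal curve is a rational Harnack curve, in the parametrization given by Kenyon and Okounkov \cite[Section 4.1]{KO}. The facts we need about its isolated real points are known for such curves \cite{MR,KO}, and we prove them directly in the form required.

The proof has three steps. First we use a fixed point argument to build a curve that oscillates between $P_k$ and $N_k$ for some $k$, touching these sets $3n$ times. Next we estimate $k$ by an analogue of the area formula for amoebas, with an elliptic integral in place of the logarithm. This substitution is modelled on Zolotarev's work on rational approximation; amoebas built from other abelian integrals appear in \cite{Krichever}. Finally we show that $\varepsilon_n=k$. The main point is a linear relation among the values of an arbitrary polynomial of degree $\leq n$ at the contact points and the isolated points of the curve. It plays the role of Chebyshev alternation.

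Throughout, polynomials have real coefficients and $\HH$ is the open upper half-plane. The parameter values $t=\pm\infty$ are the same point of the Riemann sphere.

\section{An equioscillating curve}

In this section we construct the curve.

\begin{Lem}\label{curve}
There are $k\in(0,1)$ and monic polynomials $A,B,C$ of degree $n$, with respective zeros $a_j,b_j,c_j$ satisfying
\[
b_1<\dots<b_n<-1<c_1<\dots<c_n<1<a_1<\dots<a_n,
\]
such that the curve
\[
\gamma(t)=(x(t),y(t))=\Big(-k\frac{A(t)}{C(t)},\,-k\frac{B(t)}{C(t)}\Big)
\]
has the symmetry $y(t)=x(-t)$ and the following properties.
\begin{enumerate}
\item[(i)] On $[-\infty,-1]$, $x$ decreases strictly from $-k$ to $-1$ and $|y|\leq k$. Moreover $y$ equals $-k$ and $k$ alternately at $n+1$ points of this interval, including both endpoints.
\item[(ii)] On $[-1,1]$, the function $\rho=|y/x|$ has positive derivative, and $\rho(-1)=k$, $\rho(0)=1$, $\rho(1)=1/k$.
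\item[(iii)] On $[-1,1]$, $\max(|x|,|y|)\geq1$. Equality holds at points $\tau_0,\dots,\tau_n$ with $-1=\tau_0<c_1<\tau_1<\dots<c_n<\tau_n=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use Chebyshev's theorem \cite[Chapter 3]{Cheney}. For a positive continuous weight $W$ on a compact interval, there is a unique monic polynomial $p$ of degree $n$ minimizing $\max|Wp|$, and $Wp$ attains its maximum modulus with alternating signs at $n+1$ points. These points are separated by the $n$ zeros of $p$, which are therefore simple and interior. By uniqueness and compactness, this \emph{Chebyshev polynomial} $p$ depends continuously on $W$ in the uniform norm.

Let $\alpha$ be a point of the simplex $0\leq\alpha_1\leq\dots\leq\alpha_n\leq1$. Let $C(t)=\prod(t-c_j)$ be the Chebyshev polynomial on $[-1,1]$ for the weight $\prod(1+\alpha_j|t|)^{-1}$. By uniqueness, $C(-t)=(-1)^nC(t)$. Then let $\prod(s-\alpha_j')$, with its zeros in increasing order, be the Chebyshev polynomial on $[0,1]$ for the weight $\prod(1-c_js)^{-1}$. The map $\alpha\mapsto\alpha'$ is continuous and sends the simplex into its interior. By Brouwer's theorem it has a fixed point $\alpha$. Let $A$ be the monic polynomial with zeros $1/\alpha_j$, and put $B(t)=(-1)^nA(-t)$. Then $(B/C)(t)=(A/C)(-t)$.

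By looking at each factor $(t-a_j)/(t-c_j)$, we see that $|A/C|$ is strictly increasing on $(-\infty,c_1)$ and $(a_n,\infty)$, and strictly decreasing on $(c_n,a_1)$. For $s=1/t$, the function $\prod\frac{s-\alpha_j}{1-c_js}$ is a constant multiple of $A(t)/C(t)$. Thus $A/C$ has $n+1$ alternation points on $[1,\infty]$. By monotonicity the first is $1$ and the last is $\infty$, where $A/C=1$. In particular $|A/C|\leq1$ on $[1,\infty]$.

On $[-1,1]$, the logarithmic derivative of $|B/A|$ is $\sum\frac1{t-b_j}+\sum\frac1{a_j-t}>0$, and $|B/A|(0)=1$. Also $\max(|A|,|B|)$ is a constant multiple of $\prod(1+\alpha_j|t|)$ there. So
\[
k:=\max_{[-1,1]}\frac{|C|}{\max(|A|,|B|)}
\]
is attained at points $\tau_0<c_1<\tau_1<\dots<c_n<\tau_n$. Since $c_1\leq0$, the function being maximized equals $|C/A|$ on $[-1,c_1)$ and is strictly decreasing there. Hence $\tau_0=-1$ and $k=|C/A|(-1)<1$. By symmetry $\tau_n=1$. Properties (i)--(iii) follow.
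\end{proof}

We fix this curve for the rest of the paper. Let $T$ consist of the finite alternation points in (i), their negatives, and the $\tau_j$. It has $3n-1$ elements, one in each gap between consecutive zeros of $ABC$. For $t\in T\cup\{\infty\}$ we have $k\leq|x|,|y|\leq1$, so $\gamma(t)\in P_k\cup N_k$.

\begin{Lem}\label{omit}
Both $x$ and $y$ map $\HH$ into
\[
\Omega=\C\setminus\big((-\infty,-1]\cup[-k,k]\cup[1,\infty)\big).
\]
Each value in $(-k,k)$ is taken by $x$ at $n$ points of $(1,\infty)$ and nowhere else, and by $y$ at $n$ points of $(-\infty,-1)$ and nowhere else. On $[\tau_{j-1},\tau_j]$, the set where $|x|>1$ is an interval around $c_j$, on which $|x|$ increases from $1$ to $\infty$ and then decreases to $1$. The same is true of $|y|$.
\end{Lem}

\begin{proof}
Between consecutive alternation points in $[1,\infty]$, $x$ takes every value in $(-k,k)$. On $[\tau_{j-1},\tau_j]$ it takes every real value of modulus $>1$, because it has a simple pole at $c_j$ and $|x|\leq1$ at both ends. As $x$ has degree $n$, each of these values is taken exactly once in each of the $n$ relevant intervals, and nowhere else in $\C$. This gives the statements about real $t$. The set $x(\HH)$ is open, so it also omits $\pm k$ and $\pm1$. The proof for $y$ is the same.
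\end{proof}

\section{The size of $k$}

In this section we prove (\ref{asymp}) and (\ref{elliptic}) with $k$ in place of $\varepsilon_n$. Write $K=K(k)$ and $K'=K'(k)$.

\begin{Lem}\label{size}
We have $2n^2<(K'/K)^2<2n^2+1$, and consequently
\[
(4-3/n)e^{-\pi n/\sqrt2}<k<4e^{-\pi n/\sqrt2}.
\]
\end{Lem}

\begin{proof}
The idea is to compute one area in two ways. We apply an elliptic integral to each coordinate of $\gamma$. As $t$ runs over $\R$, the two real parts go around a square of side $K'$, while the two imaginary parts nearly go around a right triangle with legs $2nK$. By Cauchy's theorem the enclosed areas agree.

Using principal square roots, put
\[
R(\zeta)=\zeta\sqrt{1-k^2/\zeta^2}\,\sqrt{1-\zeta^2}.
\]
This function is holomorphic and nonzero on $\Omega$. For real $\zeta$ with $k<|\zeta|<1$, it is real with the sign of $\zeta$. Its boundary values from above are $i|R|$ on $(-k,k)$ and $-i|R|$ for $|\zeta|>1$. Those from below are the conjugates. The standard substitutions give
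\[
\int_0^k\frac{d\zeta}{|R|}=\int_1^\infty\frac{d\zeta}{|R|}=K,\qquad \int_k^1\frac{d\zeta}{|R|}=K'.
\]
By Lemma \ref{omit} we may define holomorphic functions on $\HH$ by
\[
\Phi=u_1+iv_1=\int_\infty^t\frac{dx}{R(x)},\qquad \Psi=u_2+iv_2=\int_\infty^t\frac{dy}{R(y)}.
\]
The rational function $(\Phi')^2=(x')^2/((x^2-k^2)(1-x^2))$ has at most simple poles and is $O(|t|^{-3})$ at infinity, and likewise for $(\Psi')^2$. So the integrals converge, $\Phi$ and $\Psi$ extend continuously to $\overline\HH\cup\{\infty\}$, and Cauchy's theorem gives $\int_\R\Phi\,d\Psi=0$. Taking real parts,
\begin{equation}\label{area}
\int_\R u_1\,du_2=\int_\R v_1\,dv_2.
\end{equation}

As $t$ approaches a real point from $\HH$, $x(t)$ approaches the real axis from above if $x'>0$ at that point, and from below if $x'<0$. Therefore, along $\R$,
\begin{equation}\label{rule}
d\Phi=\frac1{|R(x)|}\cdot
\begin{cases}
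-i\,|dx| & \text{if } |x|<k,\\
d|x| & \text{if } k<|x|<1,\\
i\,|dx| & \text{if } |x|>1.
\end{cases}
\end{equation}
The same holds for $\Psi$ and $y$. In particular $u_1=0$ where $|x|\leq k$ and $u_1=K'$ where $|x|\geq1$, and similarly for $u_2$. By Lemma \ref{curve}, $u_2=0$ on $(-\infty,-1]$, $u_1=K'$ on $[-1,0]$, $u_2=K'$ on $[0,1]$, and $u_1=0$ on $[1,\infty)$. So the left side of (\ref{area}) is $K'^2$.

Now let $V=(v_1,v_2)/(2K)$. By (\ref{rule}) and Lemma \ref{omit}, $V$ behaves as follows.
\begin{enumerate}
\item[(a)] On $[-\infty,-1]$ it runs along the segment from $(0,0)$ to $(0,-n)$.
\item[(b)] On $[-1,1]$ both coordinates are nondecreasing, with $V(\tau_j)=(j,j-n)$ and $V(c_j)=(j-\frac12,j-\frac12-n)$.
\item[(c)] On $[1,\infty]$ it runs along the segment from $(n,0)$ to $(0,0)$.
\end{enumerate}
Only (b) contributes to the right side of (\ref{area}). For $s,r>0$ put
\[
g(s)=\int_{\max(s,1)}^\infty\frac{d\zeta}{|R(\zeta)|},\qquad G(r)=\int_1^\infty g(s/r)\frac{ds}{|R(s)|}.
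\]
The function $g$ is nonincreasing, and strictly decreasing on $[1,\infty)$. Also $0<g\leq K$ and $0<G\leq K^2$. We have $v_1=(2j-1)K-g(|x|)$ on $[\tau_{j-1},c_j]$ and $v_1=(2j-1)K+g(|x|)$ on $[c_j,\tau_j]$. Since $|x|=|y|/\rho$,
\[
\int_{\tau_{j-1}}^{\tau_j}v_1\,dv_2=2(2j-1)K^2+I_j^+-I_j^-,
\]
where
\[
I_j^-=\int_{\tau_{j-1}}^{c_j}g(|y|/\rho)\,dv_2,\qquad I_j^+=\int_{c_j}^{\tau_j}g(|y|/\rho)\,dv_2.
\]
In each of these integrals only the part where $|y|>1$ contributes. There $s=|y|$ runs once over $(1,\infty)$ and $dv_2=|ds|/|R(s)|$. As $\rho$ is strictly increasing,
\[
G(\rho(\tau_{j-1}))<I_j^-<G(\rho(c_j))<I_j^+<G(\rho(\tau_j)).
\]
So each $I_j^+-I_j^-$ is positive, and the upper bounds for these differences telescope. Summing over $j$ and using (\ref{area}), we get
\[
0<K'^2-2n^2K^2<G(1/k)-G(k)<K^2.
\]
This is the first assertion.

For the second, let $q=e^{-\pi K'/K}$. Jacobi's formula \cite[Chapter 3]{BB} states that
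\[
k=4\sqrt q\,\prod_{j\geq1}\Big(\frac{1+q^{2j}}{1+q^{2j-1}}\Big)^4.
\]
The product lies between $(1+q)^{-4}$ and $1$. By the first assertion,
\[
e^{-\pi n/\sqrt2}\,e^{-\pi/(4\sqrt2\,n)}<\sqrt q<e^{-\pi n/\sqrt2}.
\]
Since $\pi/(4\sqrt2)<0.56$ and $4q<0.05/n$, the ratio of $k$ to $4e^{-\pi n/\sqrt2}$ lies strictly between $e^{-0.61/n}>1-\frac3{4n}$ and $1$.
\end{proof}

The map $V$ also locates the isolated real points of the curve.

\begin{Lem}\label{nodes}
There is a set $Z\subset\HH$ of $(n-1)(n-2)/2$ points such that for each $z\in Z$, the numbers $x(z),y(z)$ are real and $k<|x(z)|,|y(z)|<1$.
\end{Lem}

\begin{proof}
The triangle with vertices $(0,0),(0,-n),(n,0)$ has $(n-1)(n-2)/2$ interior lattice points $(\xi,\eta)$, and they satisfy $\xi-\eta\leq n-1$. The path (b) stays in the half-plane $\xi-\eta\geq n-\frac12$. So the loop (a)--(c) winds once around each of these lattice points, and each is therefore $V(z)$ for some $z\in\HH$. Choose one $z$ for each.

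By the Schwarz--Christoffel formula, $\int_{-k}^\zeta d\zeta/R$ maps the open upper and lower half-planes onto the rectangles $(0,K')\times(-2K,0)$ and $(0,K')\times(0,2K)$. Continuation in $\Omega$ changes it by multiples of $4iK$. So its imaginary part can lie in $2K\mathbb Z$ only when $\zeta$ is real. Hence $x(z)$ and $y(z)$ are real points of $\Omega$.
\end{proof}

\section{A lower bound of $\varepsilon$}

In this section we show that no polynomial turns more sharply than our curve. For $t\in T\cup Z\cup\{\infty\}$, put $\sigma_t=1$ if $\gamma(t)\in P_k$ and $\sigma_t=-1$ if $\gamma(t)\in N_k$.

\begin{Lem}\label{lowerbd}
There are numbers $\lambda_t>0$ such that every polynomial $f$ of degree $\leq n$ satisfies
\begin{equation}\label{relation}
\sum_{t\in T\cup Z\cup\{\infty\}}\lambda_t\,\sigma_t\,f(\gamma(t))=0.
\end{equation}
In particular, (\ref{turn}) implies $\varepsilon>k$.
\end{Lem}

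The last statement holds because for $\varepsilon\leq k$, condition (\ref{turn}) would make every term positive. To prove (\ref{relation}) we first study the equation of the curve.

The image of the Riemann sphere under $t\mapsto[-kA:-kB:C]$ is an irreducible projective curve, invariant under conjugation. Let $H(x,y)$ be its real irreducible equation. The zeros of $H$ in $\C^2$ are exactly the points $\gamma(t)$, for $t\in\C\cup\{\infty\}$ not a pole. A generic line meets the curve in at most $n$ points, and the line $y=0$ meets it in exactly the $n$ distinct points $\gamma(b_j)$. So $\deg H=n$.

\begin{Lem}\label{equation}
After replacing $H$ by $-H$ if necessary, $H>0$ in the interior of $P_k$ and $H<0$ in the interior of $N_k$, except at the points of $\gamma(Z)$. Moreover, the rational function
\[
w(t)=\frac{x'(t)}{x(t)\,y(t)\,H_y(\gamma(t))}
\]
has the following properties.
\begin{enumerate}
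\item[(i)] $w=C^{n-1}/(k^2ABD)$, where $D$ is a nonzero real multiple of $\prod_{z\in Z}(t-z)(t-\bar z)$.
\item[(ii)] $w(t)\sim-\kappa t^{-2}$ at infinity with $\kappa>0$, and $\sigma_\tau w(\tau)>0$ for $\tau\in T$.
\item[(iii)] The residue of $w$ at $z\in Z$ is $i\sigma_zr_z$ with $r_z>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with two facts about the parametrization. The polynomials $X=C^2x'$ and $Y=C^2y'$ are nonzero and have degree $\leq2n-2$. By Rolle's theorem for $x$ and $1/x$, $X$ vanishes in each $(a_j,a_{j+1})$ and each $(c_j,c_{j+1})$. So $\deg X=2n-2$ and there are no other zeros. Similarly the zeros of $Y$ lie in the intervals $(b_j,b_{j+1})$ and $(c_j,c_{j+1})$. A common zero would be a critical point of $y/x$ in $(-1,1)$, contrary to Lemma \ref{curve}(ii). Thus $X$ and $Y$ are coprime.

Second, the expression $\Im[(\beta-\nu)\overline{(\alpha-\nu)}]$ is real affine in each of $\alpha,\beta,\nu$ separately. Substituting the averages of $\frac1{t-a_j}$, $\frac1{t-b_j}$ and $\frac1{t-c_j}$ for them, we find for $t\in\HH$ that
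\begin{equation}\label{gauss}
\Im\Big[\frac{y'}y\,\overline{\Big(\frac{x'}x\Big)}\Big]
=\frac1n\sum_{i,j,l}\frac{(b_j-c_l)(a_i-c_l)(a_i-b_j)\Im t}{|t-a_i|^2|t-b_j|^2|t-c_l|^2}<0.
\end{equation}

\emph{Proof of (i).} Differentiating $H(\gamma)=0$ gives $H_x(\gamma)X+H_y(\gamma)Y=0$. Both $C^{n-1}H_x(\gamma)$ and $C^{n-1}H_y(\gamma)$ are polynomials of degree $\leq n(n-1)$. By coprimality,
\begin{equation}\label{conductor}
C^{n-1}H_y(\gamma)=DX
\end{equation}
for a polynomial $D$ of degree $\leq(n-1)(n-2)$. It is nonzero, since $H_y$ is a nonzero polynomial of degree less than $n$.

Suppose $t\in\HH$ and $\gamma(t)$ is real. By (\ref{gauss}), the slope $m=y'(t)/x'(t)$ satisfies
\begin{equation}\label{slope}
x(t)\,y(t)\Im m<0.
\end{equation}
At $\gamma(t)$ the derivatives $H_x,H_y$ are real and $H_x+mH_y=0$. So both vanish, and $D(t)=D(\bar t)=0$. The set $Z\cup\overline Z$ thus supplies $(n-1)(n-2)$ zeros of $D$. They must be simple, and there are no others. Together with (\ref{conductor}) this proves (i). It also shows that the real zeros of $H$ are the points $\gamma(t)$ with $t\in\R\cup\{\infty\}$ or $t\in Z$.

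\emph{The sign of $H$.} By Lemma \ref{curve}, $\gamma(\R\cup\{\infty\})$ avoids the interiors of $P_k$ and $N_k$. These interiors remain connected when the finite set $\gamma(Z)$ is removed, so $H$ has constant sign on each of them off $\gamma(Z)$. For small $\delta>0$, the segment $\{x(b_1)\}\times[-k-\delta,k+\delta]$ joins the two interiors. Again by Lemmas \ref{curve} and \ref{nodes}, the only zero of $H$ on it is $\gamma(b_1)$. By (\ref{conductor}), $H_y(\gamma(t))\neq0$ for all $t\in(-\infty,-1]$, so this zero is simple and the two signs are opposite. We normalize $H$ as in the statement. Then $H_y(\gamma(t))>0$ at $b_1$, and hence on all of $(-\infty,-1]$.

\emph{Proof of (ii).} By (i), $w$ vanishes to order exactly two at infinity. For large negative $t$ the numbers $x',x,y$ are negative and $H_y(\gamma)$ is positive. So $w<0$ there, in agreement with $\sigma_\infty=-1$.

Now move from $-\infty$ through the points of $T$ in increasing order. Each step crosses exactly one zero of $ABC$. When it is a zero of $A$ or $B$, one coordinate of $\gamma$ stays negative and the other changes sign. So $\sigma$ changes sign, and by (i) so does $w$. When it is a zero of $C$, both coordinates change sign, and their ratio $B/A$ has sign $(-1)^n$. So $\sigma$ changes sign exactly when $n$ is even, and by (i) the same holds for $w$.

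\emph{Proof of (iii).} Let $z\in Z$ and $m=y'(z)/x'(z)$. The gradient of $H$ vanishes at $\gamma(z)$, so differentiating $H(\gamma)=0$ twice gives $H_{xx}+2mH_{xy}+m^2H_{yy}=0$ there. Taking imaginary parts, $H_{xy}=-(\Re m)H_{yy}$. Hence
\[
\frac d{dt}H_y(\gamma(t))\Big|_{t=z}=x'(z)(H_{xy}+mH_{yy})=i\,x'(z)(\Im m)H_{yy}.
\]
This is nonzero by (\ref{conductor}), since $z$ is a simple zero of $D$. As $\sigma_zH\geq0$ near $\gamma(z)$, we conclude that $\sigma_zH_{yy}>0$. The residue of $w$ at $z$ is
\[
\frac{-i}{x(z)\,y(z)(\Im m)H_{yy}},
\]
which has the required form by (\ref{slope}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lowerbd}]
Let $Q(t)=\prod_{\tau\in T}(t-\tau)$ and expand in partial fractions:
\[
h(t):=-\frac{ABC}Q=-t+h_0+\sum_{\tau\in T}\frac{\mu_\tau}{t-\tau},\qquad h_0\in\R.
\]
To the right of each $\tau\in T$, $ABC$ has one more zero than $Q$. So every $\mu_\tau$ is positive, and therefore $\Im h<0$ on $\HH$.

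Let $\deg f\leq n$, so that $C^nf(\gamma)$ is a polynomial. By Lemma \ref{equation}(i),
\[
F:=f(\gamma)\,h\,w=-\frac{C^nf(\gamma)}{k^2DQ}
\]
has no finite poles apart from possible simple ones in $T\cup Z\cup\overline Z$. We read off its residues from Lemma \ref{equation}(ii) and (iii). At $\tau\in T$ the residue is $\mu_\tau|w(\tau)|\,\sigma_\tau f(\gamma(\tau))$. The residues at $z$ and $\bar z$ add up to
\[
2\Re\big(i\sigma_zr_zh(z)\big)f(\gamma(z))=2r_z|\Im h(z)|\,\sigma_zf(\gamma(z)).
\]
Since $hw\sim\kappa/t$, the residue of $F\,dt$ at infinity is $-\kappa f(\gamma(\infty))=\kappa\,\sigma_\infty f(\gamma(\infty))$. The sum of all residues is zero, and this is (\ref{relation}).
\end{proof}

\section{An upper bound of $\varepsilon$}

The polynomial $H$ almost satisfies (\ref{turn}). It remains to remove its isolated zeros without raising the degree.

\begin{Lem}\label{upperbd}
For every $\varepsilon\in(k,1)$, some polynomial of degree $n$ satisfies (\ref{turn}).
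\end{Lem}

\begin{proof}
Consider the linear map $E:f\mapsto(f(\gamma(t)))_{t\in T\cup Z}$ on polynomials of degree $\leq n$. If $Ef=0$, then the polynomial $C^nf(\gamma)$, of degree $\leq n^2$, vanishes at the
\[
3n-1+(n-1)(n-2)=n^2+1
\]
points of $T\cup Z\cup\overline Z$. So $f$ vanishes on the curve, and $\ker E=\R H$. Since $\binom{n+2}2-1=|T|+|Z|$, the map $E$ is onto. Choose $L$ of degree $\leq n$ with $L(\gamma(z))=\sigma_z$ for all $z\in Z$.

Fix $\theta\in(k/\varepsilon,1)$. The compact sets $\theta P_\varepsilon$ and $\theta N_\varepsilon$ lie in the interiors of $P_k$ and $N_k$. By Lemma \ref{equation}, $H$ has the desired strict sign on them except at points of $\gamma(Z)$, and $L$ has the desired strict sign near those points. By compactness,
\[
f(x,y)=(H+\delta L)(\theta x,\theta y)
\]
satisfies (\ref{turn}) and has degree $n$ for all small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
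Lemmas \ref{lowerbd} and \ref{upperbd} prove the first assertion with $\varepsilon_n=k$, and Lemma \ref{size} gives (\ref{asymp}) and (\ref{elliptic}). By Lemma \ref{equation} and continuity, $H\geq0$ on $P_k$ and $H\leq0$ on $N_k$. If a nonzero $f$ of degree $\leq n$ has the same property, then every term of (\ref{relation}) is nonnegative and hence zero. So $f\in\ker E=\R H$, and the factor must be positive.
\end{proof}

In low degrees the conditions of Lemma \ref{curve} can be solved by hand. For $n=1$ they give $C=t$, $A=t-2$ and $\varepsilon_1=1/3$. For $n=2$ they reduce to $8k(3+k)=(1+k)^2$, so $\varepsilon_2=(8\sqrt2-11)/7=0.0448\ldots$. This is already close to $4e^{-\pi\sqrt2}=0.0470\ldots$.

\end{document}
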